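\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}

\begin{document}

\title[Sharp inner uniform estimates]{Inner uniform estimates for quasigeodesics:\\ the sharp dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolic, John domain, inner uniform domain, quasigeodesic, Gehring--Hayman inequality, ball separation}

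\begin{abstract}
We determine how the inner uniformity constant of $c_0$-quasigeodesics in $\delta$-Gromov hyperbolic $c$-John domains grows with the dimension. In every $n$-dimensional normed space, the best constant lies between $C^{-1}e^{a\delta n}$ and $Ce^{A\delta n}$ once $\delta$ and $c$ exceed absolute thresholds. Here $a,A>0$ are absolute and $C=C(\delta,c,c_0)$. The same two-sided estimate holds for the Gehring--Hayman and ball separation constants, with no John assumption. We also show that every infinite dimensional Banach space contains a bounded John domain which is quasihyperbolically bi-Lipschitz to the unit ball, hence Gromov hyperbolic, but is not inner uniform. Thus a question of V\"ais\"al\"a and a question of Heinonen and Rohde have negative answers. In particular, the dimension-free length estimates stated in 2025 by Guo--Huang--Li--Wang and by Guo--Huang--Wang do not hold.
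\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Bonk, Heinonen and Koskela \cite{BHK} showed that much of the geometry of a Euclidean domain is governed by the Gromov hyperbolicity of its quasihyperbolic metric. Several of their estimates depend on the dimension, and they asked what remains true in infinite dimensions. This paper measures that dependence.

Let $D$ be a proper subdomain of a real Banach space $E$ with $\dim E\ge2$, and let $d_D(z)$ be the distance from $z$ to $\partial D$. A rectifiable curve $\gamma$ in $D$ has length $\ell(\gamma)$ and quasihyperbolic length $\ell_k(\gamma)=\int_\gamma|dz|/d_D(z)$. Taking infima over curves from $x$ to $y$ gives the \emph{inner distance} $\sigma_D(x,y)$ and the \emph{quasihyperbolic distance} $k_D(x,y)$.

\begin{defn}
Let $\gamma$ be a rectifiable curve in $D$ from $x$ to $y$, and let $b,c,c_0\ge1$. Then $\gamma$ is
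\begin{enumerate}
\item a \emph{$c$-cone curve} if $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_D(z)$ for all $z\in\gamma$;
\item \emph{$b$-inner uniform} if it is a $b$-cone curve and $\ell(\gamma)\le b\,\sigma_D(x,y)$;
\item a \emph{$c_0$-quasigeodesic} if $\ell_k(\gamma[u,v])\le c_0k_D(u,v)$ for every subcurve $\gamma[u,v]$, and a \emph{geodesic} if this holds with $c_0=1$.
\end{enumerate}
The domain is \emph{$c$-John}, respectively \emph{$b$-inner uniform}, if any two of its points are joined by a curve as in (1), respectively (2).
\end{defn}

\begin{defn}
A metric space $(X,k)$ is \emph{$\delta$-Gromov hyperbolic} if
\[
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\text{for all }x,y,z,p\in X,
\]
where $2(x|y)_p=k(p,x)+k(p,y)-k(x,y)$. For a domain $D$ the term refers to $(D,k_D)$.
\end{defn}

The starting point is the following result, which we quote in the form given in \cite{GHLW}.

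\begin{Thm}[{\cite[Theorem 1.11 and Proposition 7.12]{BHK}}]\label{thm:A}
Every geodesic in a $\delta$-Gromov hyperbolic $c$-John domain $D\subsetneq\R^n$ is $b$-inner uniform with $b=b(n,\delta,c)$.
\end{Thm}

Behind it are two properties of a geodesic $\gamma$ in a Gromov hyperbolic Euclidean domain. If $\alpha$ is any curve in $D$ with the same end points, then $\ell(\gamma)\le b\,\ell(\alpha)$ (the \emph{Gehring--Hayman inequality}), and $\sigma_D(z,\alpha)\le b\,d_D(z)$ for all $z\in\gamma$ (\emph{ball separation}). These were proved in \cite{BHK}, after earlier work of Heinonen and Rohde \cite{HR} on quasiconformal images of uniform domains. For converses and for extensions to Ahlfors regular and doubling spaces, see \cite{BB,KLM,GHW3}.

\begin{Ques}[{V\"ais\"al\"a \cite[Open question 3.17]{Vtubes}; see also \cite{GHLW}}]\label{q:B}
Is every Gromov hyperbolic John domain in a Banach space inner uniform? Can $b$ in Theorem \ref{thm:A} be taken independent of $n$?
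\end{Ques}

\begin{Ques}[{Heinonen--Rohde \cite[Remark 2.25]{HR}, V\"ais\"al\"a \cite[Section 6]{Vhyp}}]\label{q:C}
Does the Gehring--Hayman inequality hold in a Banach space domain which is the image of a uniform domain under a freely quasiconformal, or a coarsely quasihyperbolic, homeomorphism?
\end{Ques}

About the terms in Question \ref{q:C} we only need two facts: balls are uniform, and homeomorphisms which are bi-Lipschitz in the quasihyperbolic metrics belong to both classes.

The cone half of inner uniformity is known to be dimension-free; see Zhou--Li--Rasila \cite{ZLR}, Allu--Pandey \cite{AP} and Guo--Huang--Li--Wang \cite[Theorem 3.1]{GHLW}. For the length half, an affirmative answer to Question \ref{q:C} was stated by Guo, Huang and Wang \cite{GHW1}. Building on that work, \cite[Theorems 1.4 and 1.6]{GHLW} state that $c_0$-quasigeodesics in $\delta$-Gromov hyperbolic $c$-John domains are $b(\delta,c,c_0)$-inner uniform in every Banach space. We show that both statements are false, and we replace them by estimates of the optimal exponential order.

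\subsection{Main results}

The letters $a$ and $A$ denote positive absolute constants, and we always assume $\delta\ge1$. We begin with the upper estimates. The first needs no John assumption.

\begin{thm}\label{thm:upper}
Let $\dim E=n<\infty$, let $D\subsetneq E$ be $\delta$-Gromov hyperbolic, and let $\gamma$ be a $c_0$-quasigeodesic in $D$.
\begin{enumerate}
\item For every curve $\alpha$ in $D$ with the same end points as $\gamma$, and every $z\in\gamma$,
\[
\ell(\gamma)\le Ce^{A\delta n}\ell(\alpha)\qquad\text{and}\qquad\sigma_D(z,\alpha)\le Ce^{A\delta n}d_D(z).
\]
Here $C=C(\delta,c_0)$, and $C=1$ if $c_0=1$.
\item If $D$ is $c$-John, then $\gamma$ is $C(\delta,c,c_0)e^{A\delta n}$-inner uniform.
\item If $D$ is $c$-John, then $D$ is $C(\delta,c)(12c)^n$-inner uniform.
\end{enumerate}
\end{thm}

Exponential growth occurs in all three parts, whatever the norm. In (1) and (2) the rate $\delta$ is also correct.

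\begin{thm}\label{thm:lower}
There are absolute constants $\delta_*,c_*\ge3$ with the following property. Let $\delta\ge\delta_*$, $c_0\ge1$ and $A\log(c_0\delta)\le n=\dim E<\infty$. Then $E$ contains bounded $\delta$-Gromov hyperbolic domains $D_+$ and $D_-$ such that:
\begin{enumerate}
\item $D_+$ is $c_*$-John and is not $e^{an}$-inner uniform;
\item there are $x\ne y$ in $D_+$ such that every $c_0$-quasigeodesic $\gamma$ joining them satisfies $\ell(\gamma)\ge e^{a\delta n}\sigma_{D_+}(x,y)$;
\item there is a rectifiable curve $\alpha$ in $D_-$ such that every $c_0$-quasigeodesic with the same end points contains a point $z$ with $\sigma_{D_-}(z,\alpha)\ge e^{a\delta n}d_{D_-}(z)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sharp}
Let $E$ be a normed space of dimension $2\le n<\infty$, for instance $\R^n$, and let $\delta\ge\delta_*$, $c\ge c_*$, $c_0\ge1$. Consider all $\delta$-Gromov hyperbolic $c$-John domains in $E$. Let $b$ be the best inner uniformity constant valid for all their $c_0$-quasigeodesics, and $b'$ the best one valid for the domains themselves. Then, with $C=C(\delta,c,c_0)$,
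\[
C^{-1}e^{a\delta n}\le b\le Ce^{A\delta n}\qquad\text{and}\qquad C^{-1}e^{an}\le b'\le C(12c)^n .
\]
\end{cor}

For geodesics, the two theorems show that the logarithms of the best Gehring--Hayman and ball separation constants are comparable to $\delta n$, up to absolute factors, whenever $\delta\ge\delta_*$ and $n\ge A\log\delta$. We do not determine their dependence on $\delta$ when $n<A\log\delta$.

In infinite dimensions there is no estimate at all.

\begin{thm}\label{thm:infinite}
There are absolute constants $M,\delta_*,c_*$ such that every infinite dimensional Banach space $E$ contains $\delta_*$-Gromov hyperbolic domains $D_+$ and $D_-$ with the following properties.
\begin{enumerate}
\item Each is the image of the unit ball of $E$ under a homeomorphism which is $M$-bi-Lipschitz in the quasihyperbolic metrics.
\item $D_+$ is bounded and $c_*$-John, but it is not $b$-inner uniform for any $b$.
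\item For every $c_0>1$, the $c_0$-quasigeodesics of $D_+$ satisfy no Gehring--Hayman inequality, and those of $D_-$ satisfy no ball separation condition.
\end{enumerate}
\end{thm}

We take $c_0>1$ in (3) only because geodesics need not exist. Questions \ref{q:B} and \ref{q:C} therefore have negative answers. In fact the property in Question \ref{q:B} characterizes finite dimensionality.

\begin{cor}\label{cor:char}
Every Gromov hyperbolic John domain in a Banach space $E$ is inner uniform if and only if $\dim E<\infty$.
\end{cor}

\subsection{Short comments on the proofs}

The simplest form of the example is as follows. Start from a convex wedge whose slice at height $r$ is a tube of radius $r$ and length about $1$. Shrink this slice by the factor $r$, coil it inside a ball of radius about $r^2$, and place it at height $r^2$. The quasihyperbolic metric changes by a bounded factor, and the coiling makes the image a John domain. The two ends of a slice are now at inner distance $O(r)$, but a quasigeodesic between them must still climb far above the slice.

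The coil needs about $1/r$ well separated positions in a ball, and an $n$-dimensional ball offers exponentially many. Folding tubes into the many directions of a Hilbert space goes back to V\"ais\"al\"a's broken tubes \cite{Vtubes}. Our sum of bump functions over dyadic scales is in the spirit of Assouad's embedding \cite{As}.

The upper estimate reverses this count. Geodesics from a point of $\gamma$ to a competing curve spread at an exponential rate of order at least $1/\delta$. We compare this rate with the volume growth of $E$. This is a discrete form of the modulus method used in \cite{HR,BHK}. We apply it directly in $(D,k_D)$, without uniformization, which keeps the exponent linear in both $\delta$ and $n$.

\medskip
{\bf Structure.} Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. Section \ref{sec:examples} constructs the examples and can be read independently of Section \ref{sec:upper}.

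\medskip
{\bf Notation.} Norms are written $|\cdot|$ and open norm balls $\B(x,r)$. We write $X\lesssim Y$ if $X\le AY$ for an absolute constant $A$, and $X\asymp Y$ if also $Y\lesssim X$. The subscript $D$ is dropped when there is only one domain. Curves need not be injective; deleting loops preserves the cone and length conditions, so one may use arcs instead.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{List of coefficients}
The constants $a,A,C$ may change from line to line. The following are fixed:
\begin{enumerate}
\item $\varepsilon=1/(3\delta)$;
\item $\kappa=5^{-8}$ and $\vartheta=\kappa/16$;
\item $\tau=2^{-n/8}$ if $\dim E=n<\infty$, and $\tau=0$ if $\dim E=\infty$.
\end{enumerate}

\subsection{Quasihyperbolic distance and cone curves}
Any two points of $D$ are joined by a $c_0$-quasigeodesic for each $c_0>1$ \cite[Theorem 3.3]{Vfree}. If $\dim E<\infty$, then $(D,k)$ is a complete, locally compact length space, so geodesics exist.

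Since $d$ is $1$-Lipschitz, a curve $\gamma$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:basic1}
\ell(\gamma)\le(e^{\ell_k(\gamma)}-1)d(x),\qquad\text{and so}\qquad d(y)\le\sigma(x,y)+d(x)\le e^{k(x,y)}d(x).
\end{equation}
Integrating along the segment from $x$ to $y$ when $|x-y|<d(x)$ gives
\begin{equation}\label{eq:basic2}
|x-y|\ge(1-e^{-k(x,y)})d(x).
\end{equation}
In particular,
\begin{equation}\label{eq:basic3}
k(x,y)\ge1\ \Longrightarrow\ d(x)\le2|x-y|\ \text{ and }\ \B\big(x,\tfrac14d(x)\big)\cap\B\big(y,\tfrac14d(y)\big)=\emptyset .
\end{equation}

The next lemma applies to each half of a $c$-cone curve.

\begin{lem}\label{lem:carrot}
Let $\alpha$ start at $x$ and satisfy $\ell(\alpha[x,p])\le c\,d(p)$ for all $p\in\alpha$. Then $d\ge d(x)/(3c)$ on $\alpha$. If $p$ precedes $q$ on $\alpha$, then
\[
\ell_k(\alpha[p,q])\le3c\log\frac{3c\,d(q)}{d(p)}\le3c\,k(p,q)+3c\log(3c).
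\]
\end{lem}

\begin{proof}
At arc length $s$ we have $\max\{s/c,\,d(x)-s\}\le d\le s+d(x)$. Hence $d\le s+d(x)\le3c\,d$. Integrate $3c/(s+d(x))$ and use \eqref{eq:basic1}.
\end{proof}

\subsection{Gromov hyperbolic spaces}
We use two standard results. The first is the stability of quasigeodesics combined with the thinness of triangles \cite[Theorems 2.35, 3.7 and 3.11]{Vgromov}.

\begin{lem}\label{lem:thin}
In a $\delta$-Gromov hyperbolic domain, consider a closed polygon with at most four sides. Suppose that every subcurve $\beta[u,v]$ of a side satisfies $\ell_k(\beta[u,v])\le\lambda k(u,v)+\mu$. Then each side lies within quasihyperbolic distance $H(\delta,\lambda,\mu)$ of the union of the other sides.
\end{lem}

The second is \cite[Theorem 3.18]{Vgromov}. The target need not be a length space, because it embeds isometrically in a geodesic $\delta$-hyperbolic space \cite[Theorem 4.1]{BS}.

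\begin{lem}\label{lem:qi}
Let $X$ be a length space and $Y$ a $\delta$-Gromov hyperbolic metric space. Suppose that $F:X\to Y$ satisfies
\[
\lambda^{-1}d_X(x,y)-\mu\le d_Y(F(x),F(y))\le\lambda d_X(x,y)+\mu\qquad\text{for all }x,y\in X.
\]
Then $X$ is $\delta'(\delta,\lambda,\mu)$-Gromov hyperbolic.
\end{lem}

We also need many points on a curve which are well spread as seen from a given point.

\begin{lem}\label{lem:fan}
Let $D$ be $\delta$-Gromov hyperbolic, let $\alpha$ be a curve in $D$ from $x$ to $y\neq x$, and suppose that $(x|y)_z\le2\delta$. For every $N\ge1$ there are $p_1,\dots,p_N\in\alpha$ such that
\[
e^{-\varepsilon(p_i|p_j)_z}\ge\frac{|i-j|}{4N}\qquad\text{for all }i,j.
\]
\end{lem}

\begin{proof}
Put $\varrho(p,q)=e^{-\varepsilon(p|q)_z}$. Since $e^{1/3}<\sqrt2$, we have $\varrho(p,q)\le\sqrt2\max\{\varrho(p,w),\varrho(w,q)\}$. Frink's classical chain argument gives
\[
\varrho(q_0,q_m)\le2\Sigma,\qquad\text{where }\Sigma=\sum_{l=1}^m\varrho(q_{l-1},q_l).
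\]
Indeed, choose a link such that the sums before it and after it are at most $\Sigma/2$. By induction on $m$, the end points of each of the at most three resulting pieces have $\varrho\le\Sigma$. Now apply the inequality for $\varrho$ twice.

Let $F(p)$ be the infimum of $\Sigma$ over chains from $x$ to $p$, with $F(x)=0$. Then $|F(p)-F(q)|\le\varrho(p,q)$ and $F(y)\ge\frac12e^{-2/3}>\frac14$. As $\alpha$ is connected, some $p_i\in\alpha$ lies in the closures of both $\alpha\cap\{F\le i/(4N)\}$ and $\alpha\cap\{F>i/(4N)\}$. For $i<j$, approach $p_i$ from the first of its two sets and $p_j$ from the second of its two sets. The continuity of $\varrho$ yields $\varrho(p_i,p_j)\ge(j-i)/(4N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{The key estimate}

\begin{prop}\label{prop:key}
Let $\dim E=n<\infty$, and let $D,\alpha,x,y,z$ be as in Lemma \ref{lem:fan}. Fix $o\in D$ and put $\omega(w)=\sigma(o,w)+d(o)$. Then
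\[
\Lambda:=\min_{p\in\alpha}\Big|\log\frac{\omega(p)}{\omega(z)}\Big|\le A\delta n .
\]
\end{prop}

\begin{proof}
We may assume $\Lambda\ge1$. Put $g=d/\omega\le1$. Along any curve, the variation of $\log\omega$ is at most the integral of $g$ with respect to quasihyperbolic length. Thus $\log\omega$ is $1$-Lipschitz and $\log g$ is $2$-Lipschitz in $(D,k)$.

Let $S$ be a maximal subset of $\{w:|\log(\omega(w)/\omega(z))|\le\Lambda\}$ whose points have mutual $k$-distance at least $1$. By \eqref{eq:basic3}, the balls $\B(w,d(w)/4)$, $w\in S$, are disjoint. Those with $e^m\le\omega(w)<e^{m+1}$ lie in $\B(o,\frac54e^{m+1})$. Comparing volumes, the sum of $g(w)^n$ over these $w$ is at most $(5e)^n\le14^n$. At most $2\Lambda+2\le4\Lambda$ integers $m$ occur, so
\begin{equation}\label{eq:volume}
\sum_{w\in S}g(w)^n\le4\Lambda\,14^n .
\end{equation}

Take $N\ge\max_{p\in\alpha}e^{\varepsilon k(z,p)}$ and the points $p_i$ of Lemma \ref{lem:fan}. Let $\gamma_i$ be a geodesic from $z$ to $p_i$, parametrized by quasihyperbolic length. Let $T_i$ be the first time at which $\log\omega$ differs from $\log\omega(z)$ by $\Lambda$. For each integer $t\in[0,T_i]$ choose $w_{i,t}\in S$ with $k(w_{i,t},\gamma_i(t))<1$. Then
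\[
\Lambda\le\int_0^{T_i}g(\gamma_i(t))\,dt\le e^4\sum_tg(w_{i,t}).
\]
Since $\sum_{t\ge0}e^{-\varepsilon t/(n-1)}\le1+(n-1)/\varepsilon\le3\delta n$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Lambda^n\le e^{4n}(3\delta n)^{n-1}\sum_te^{\varepsilon t}g(w_{i,t})^n .
\end{equation}

Fix $w\in S$. If $w_{i,t}=w$, then $|t-k(z,w)|<1$, which leaves at most two values of $t$. If $w_{i,t}=w_{j,t}$, then $k(\gamma_i(t),\gamma_j(t))<2$ and hence $(p_i|p_j)_z\ge t-1$. Lemma \ref{lem:fan} then gives $|i-j|\le6Ne^{-\varepsilon t}$. Since $Ne^{-\varepsilon t}\ge1$, for given $w$ and $t$ there are at most $7Ne^{-\varepsilon t}$ indices $i$ with $w_{i,t}=w$. Averaging \eqref{eq:holder} over $i$ and using \eqref{eq:volume}, we obtain
\[
\Lambda^n\le e^{4n}(3\delta n)^{n-1}\cdot14\sum_{w\in S}g(w)^n\le56\,\Lambda\,(14e^4)^n(3\delta n)^{n-1}.
\]
As $n\ge2$, it follows that $\Lambda\le56(14e^4)^2\cdot3\delta n$.
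\end{proof}

\subsection{The Gehring--Hayman inequality and ball separation}

\begin{proof}[Proof of Theorem \ref{thm:upper}(1)]
Let $x\ne y$ be the end points of $\gamma$, and put $L=k(x,y)$. Let $\gamma_0:[0,L]\to D$ be a geodesic from $x$ to $y$, parametrized by quasihyperbolic length. By Lemma \ref{lem:thin}, $\gamma$ lies within distance $H=H(\delta,c_0)$ of $\gamma_0$. If $c_0=1$ we take $\gamma_0=\gamma$ and $H=0$.

Given $z\in\gamma$, choose $z'\in\gamma_0$ with $k(z,z')\le H$. We have $(x|y)_{z'}=0$, so Proposition \ref{prop:key} with $o=z'$ gives $\sigma(z',\alpha)\le e^{A\delta n}d(z')$. By \eqref{eq:basic1},
\[
\sigma(z,\alpha)\le e^H(1+e^{A\delta n})d(z).
\]

We turn to the length. If $L<6\delta$, then \eqref{eq:basic1} and \eqref{eq:basic2} give
\begin{equation}\label{eq:short}
\ell(\gamma)\le\frac{e^{c_0L}-1}{1-e^{-L}}\,|x-y|\le c_0e^{c_0L}|x-y|,
\end{equation}
which suffices. Otherwise choose $0=t_0<\dots<t_m=L$ with $6\delta\le t_i-t_{i-1}\le12\delta$. The function $\pi(p)=(p|y)_x$ is $1$-Lipschitz in $(D,k)$, with $\pi(x)=0$ and $\pi(y)=L$. Let $p_i$ be the first point of $\alpha$ at which $\pi=t_i$. The subcurves $\alpha_i=\alpha[p_{i-1},p_i]$ are consecutive, and $k(p_{i-1},p_i)\ge1$.

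Put $z_i=\gamma_0(\frac12(t_{i-1}+t_i))$. The definition of the Gromov product gives
\[
(p|y)_{\gamma_0(t)}-(p|x)_{\gamma_0(t)}=\pi(p)-t .
\]
Hence $(x|p_{i-1})_{z_i}\ge3\delta$ and $(p_i|y)_{z_i}\ge3\delta$. On the other hand,
\[
0=(x|y)_{z_i}\ge\min\{(x|p_{i-1})_{z_i},\,(p_{i-1}|p_i)_{z_i},\,(p_i|y)_{z_i}\}-2\delta .
\]
Therefore $(p_{i-1}|p_i)_{z_i}\le2\delta$. Apply Proposition \ref{prop:key} to $\alpha_i$ and $z_i$ with $o=p_{i-1}$. Together with \eqref{eq:basic3}, it gives
\[
d(z_i)\le\omega(z_i)\le e^{A\delta n}\big(\ell(\alpha_i)+d(p_{i-1})\big)\le3e^{A\delta n}\ell(\alpha_i).
\]
The closed quasihyperbolic balls of radius $R=H+6\delta$ about the $z_i$ cover $\gamma$. The part of $\gamma$ in the $i$th ball has quasihyperbolic length at most $2c_0R$, and $d\le e^Rd(z_i)$ there. Thus
\[
\ell(\gamma)\le2c_0Re^R\sum_id(z_i)\le6c_0Re^Re^{A\delta n}\ell(\alpha).
\]
When $c_0=1$, all the extra factors are absorbed by enlarging $A$.
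\end{proof}

\subsection{John domains}
The following lemma is \cite[Theorem 3.1]{GHLW}; see also \cite{ZLR,AP}. Our examples do not affect it, and we include a short proof.

\begin{lem}\label{lem:cone}
In any Banach space, a $c_0$-quasigeodesic $\gamma$ in a $\delta$-Gromov hyperbolic $c$-John domain is a $C(\delta,c,c_0)$-cone curve.
\end{lem}

\begin{proof}
Join the end points $x,y$ of $\gamma$ by a $c$-cone curve $\alpha$, and let $m$ bisect its length. By Lemma \ref{lem:carrot}, both halves of $\alpha$ are admissible sides in Lemma \ref{lem:thin}. So each $z\in\gamma$ is within distance $C$ of a point $q\in\alpha$, say $q\in\alpha[x,m]$.

Apply Lemma \ref{lem:thin} to $\gamma[x,z]$, $\alpha[x,q]$ and a $2$-quasigeodesic from $z$ to $q$. It shows that every $w\in\gamma[x,z]$ is within distance $C$ of $\alpha[x,q]$. Lemma \ref{lem:carrot} and \eqref{eq:basic1} now give
\[
c_0^{-1}\ell_k(\gamma[w,z])\le k(w,z)\le C+3c\log\frac{d(z)}{d(w)} .
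\]
Thus $d(w)\le Cd(z)\exp(-\ell_k(\gamma[w,z])/(3cc_0))$. Integrating with respect to quasihyperbolic length yields $\ell(\gamma[x,z])\le Cd(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(2) and (3)]
Part (2) follows from part (1) and Lemma \ref{lem:cone}.

In the proof of (3), the constants $c_1,H,M,C_1$ depend only on $\delta$ and $c$. Let $c_1\ge c$ be a cone constant for geodesics. Fix $x\ne y$. If $k(x,y)<1$, a geodesic is the required curve by \eqref{eq:short}. Otherwise put $L=2\sigma(x,y)$, and join $x$ to $y$ by a curve $\alpha$ with $\ell(\alpha)\le L$. By \eqref{eq:basic3}, $d\le2L$ on $\alpha$.

Let $M\ge4$ be chosen below. If a geodesic from $x$ to $y$ has length at most $2c_1ML$, we are done. If not, the point $m$ bisecting its length satisfies $d(m)\ge ML$. For each $p\in\alpha$ choose a $c$-cone curve $\beta_p$ from $p$ to $m$. Its length is at least $d(m)-d(p)\ge2L$. The point $p^+\in\beta_p$ at arc length $L$ from $p$ therefore satisfies
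\begin{equation}\label{eq:plus}
L/c\le d(p^+)\le3L,\qquad|p^+-x|\le2L .
\end{equation}

We claim that $k(p^+,q^+)\le C_1$ whenever $p,q\in\alpha$ and $k(p,q)\le1$. Let $\gamma$ be a geodesic from $p$ to $m$. Apply Lemma \ref{lem:thin} to the two halves of $\beta_q$, the curve $\gamma$, and a geodesic from $p$ to $q$. It shows that $q^+$ is within a distance $H$, independent of $M$, of a point $w$ on $\gamma$ or on the second half of $\beta_q$. By \eqref{eq:plus},
\[
e^{-H}L/c\le d(w)\le3e^HL .
\]
On the second halves of $\gamma$ and $\beta_q$ we have $d\ge ML/(3c_1)$, by Lemma \ref{lem:carrot}. Taking $M=10c_1e^H$ forces $w$ to lie on the first half of $\gamma$. The same argument gives such a point $w'$ for $p^+$. Lemma \ref{lem:carrot} bounds $k(w,w')$ in terms of $c,c_1,H$, which proves the claim. We may assume $C_1\ge1$.

By the claim, $x^+$ and $y^+$ are connected by a finite sequence in $\{p^+:p\in\alpha\}$ with steps of $k$-distance at most $C_1$. Take such a sequence with the fewest terms. Its nonconsecutive terms are at distance greater than $1$. By \eqref{eq:basic3} and \eqref{eq:plus}, the balls of radius $L/(4c)$ about every second term are disjoint and lie in $\B(x,3L)$. So there are at most $2(12c)^n$ terms.

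Join consecutive terms by geodesics. Each has length at most $3e^{C_1}L$, and $d\ge e^{-C_1}L/c$ along it. Adding $\beta_x[x,x^+]$ and $\beta_y[y,y^+]$ produces a $C(\delta,c)(12c)^n$-inner uniform curve from $x$ to $y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:infinite}}\label{sec:examples}

\subsection{Preparation for the construction}
In this section $\dim E=\infty$ or $\dim E=n\ge880$, and $K\ge2$ is a parameter. Implicit constants do not depend on $E$ or $K$.

Let $\HH=\R\oplus\ImH$ denote the quaternions, with the Euclidean norm and the usual units $\mathbf i,\mathbf j$. Choose an Auerbach basis of a five dimensional subspace of $E$, and extend its coordinate functionals by the Hahn--Banach theorem. Let $W$ be their common kernel. This identifies $E$ with $\R\times\HH\times W$, and the norm of $E$ is comparable to the maximum of the norms of the three components, with absolute constants. We put $V=\ImH\times W$ and $E_0=\R\times\R\times V$, both with the maximum norm. Thus $E_0$ is isomorphic to $E$ with absolute constants.

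Consider the countable set
\[
I=\{(l,m)\in\mathbb Z^2:\ l\ge0,\ 2^l\tau<2,\ |m|\le2^{l+7}\}.
\]
If $\dim E=n$, then $|I|\le2^{11}/\tau$, and therefore
\begin{equation}\label{eq:count}
(11|I|)^7<2^{105+7n/8}\le2^{n-5}=2^{\dim W}.
\end{equation}

\begin{lem}\label{lem:vectors}
There are unit vectors $e_\iota\in W$, $\iota\in I$, such that $|\sum_\iota\lambda_\iota e_\iota|\ge\kappa\max_\iota|\lambda_\iota|$ whenever at most eight of the $\lambda_\iota$ are nonzero.
\end{lem}

\begin{proof}
We choose the vectors successively, each at distance at least $\frac14$ from every span of at most seven of its predecessors. If $\dim W=\infty$, Riesz's lemma allows this.

Suppose $\dim W<\infty$, and let $F$ be such a span. The set $F\cap\B(0,\frac54)$ has a $\frac14$-net of at most $11^7$ points. Hence the points of the unit ball at distance less than $\frac14$ from $F$ occupy at most the fraction $11^72^{-\dim W}$ of its volume. At most $|I|^7$ spans need to be considered. By \eqref{eq:count}, some point of the unit ball has distance at least $\frac14$ from all of them. Normalizing it does not decrease these distances.

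Suppose now that a combination of at most eight of the vectors has norm $\nu$. The coefficient of the vector chosen last is at most $4\nu$ in absolute value, and deleting that term leaves a vector of norm at most $5\nu$. Repeating this bounds every coefficient by $5^8\nu$.
\end{proof}

\subsection{A family of coiled tubes}
Fix a smooth function $\varphi:\R\to[0,1]$ which vanishes outside $(-1,1)$ and satisfies $\sum_{l\in\mathbb Z}\varphi(\cdot-l)=1$. For $r>0$ put $\varphi_l(r)=\varphi(l+\log_2r)$. These numbers sum to $1$, and $\varphi_l(r)\ne0$ only if $\frac12<2^lr<2$.

Let $\mathbf c_l=1$ for even $l$ and $\mathbf c_l=\mathbf j$ for odd $l$. For $|s|\le1$ and $r\in[\tau,1]$, $r>0$, define
\begin{gather*}
q(s,r)=\sum_l\varphi_l(r)\,e^{\mathbf i2^ls}\mathbf c_l\in\HH,\qquad T(s,r)=r\,\partial_sq(s,r),\\
\Psi(s,r)=\sum_{(l,m)\in I}\varphi_l(r)\,\varphi(2^{l+7}s-m)\,e_{l,m}\in W .
\end{gather*}
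Every $(l,m)\in\mathbb Z^2$ with a nonzero coefficient belongs to $I$. So $\Psi(s,r)$ is a convex combination of at most four of the $e_\iota$. For $\zeta=(u,w)\in V$ with $|\zeta|\le1$, set
\[
G(s,r,\zeta)=\big(q(s,r)+\vartheta\,T(s,r)u,\ \ \Psi(s,r)+\vartheta w\big)\in\HH\times W .
\]
The sums are locally finite, so $G$ is smooth. Its first component separates nearby values of $s$, and its second component separates distant ones.

\begin{lem}\label{lem:coil}
The map $G$ has the following properties.
\begin{enumerate}
\item $|G|+r|\partial_sG|+r|\partial_rG|+\|\partial_\zeta G\|\lesssim1$.
\item At every point, the linear map $\Gamma(\xi,\dot\zeta)=\xi\,r\partial_sG+(\partial_\zeta G)\dot\zeta$ is an isomorphism of $\R\times V$ onto $\HH\times W$, and $\|\Gamma^{-1}\|\lesssim1$.
\item For each fixed $r$, the map $(s,\zeta)\mapsto G(s,r,\zeta)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
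Part (1) follows by differentiating: a bounded number of terms contribute at each point, and $2^lr\asymp1$ in each of them.

The sum defining $q$ has at most two nonzero terms. They are consecutive, so they lie in the orthogonal planes $\mathbb C$ and $\mathbb C\mathbf j$. Hence $|T|^2=\sum_l\varphi_l(r)^2(2^lr)^2\ge\frac18$, and we have
\begin{equation}\label{eq:T}
|T|\ge\tfrac13,\qquad r|\partial_sT|\le4 .
\end{equation}
With $\dot\zeta=(\dot u,\dot w)$,
\[
\Gamma(\xi,\dot\zeta)=\big(T(\xi+\vartheta\dot u)+\vartheta\xi\,(r\partial_sT)u,\ \ \xi\,r\partial_s\Psi+\vartheta\dot w\big).
\]
Since $\xi$ is real and $\dot u$ is imaginary, $|\xi+\vartheta\dot u|^2=\xi^2+\vartheta^2|\dot u|^2$. The quaternion norm is multiplicative, so by \eqref{eq:T} the first component has norm at least $\frac16|\xi+\vartheta\dot u|$. It therefore defines an isomorphism of $\R\times\ImH$ onto $\HH$ whose inverse is bounded by an absolute constant. The second component can then be solved for $\dot w$. This proves (2).

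For (3), suppose $G(s,r,\zeta)=G(s',r,\zeta')$, where $\zeta'=(u',w')$ and $s'=s+r\xi$. If $\varphi_l(r)\ne0$, then $s\mapsto\varphi(2^{l+7}s-m)$ is supported in an interval of length $2^{-l-6}<r/32$. So if $|\xi|\ge\frac1{24}$, the combinations $\Psi(s,r)$ and $\Psi(s',r)$ use disjoint sets of indices. Their difference has at most eight nonzero coefficients, one of which is at least $\frac14$. By Lemma \ref{lem:vectors} its norm is at least $\kappa/4>2\vartheta\ge\vartheta|w-w'|$, a contradiction.

Thus $|\xi|<\frac1{24}$. By Taylor's formula and \eqref{eq:T}, the difference of the first components is $T(s,r)(\xi+\vartheta(u'-u))$, up to an error of norm at most $2\xi^2+4\vartheta|\xi|\le|\xi|/6$. This difference vanishes, so $\frac13|\xi+\vartheta(u'-u)|\le|\xi|/6$. Hence $\xi=0$ and $u=u'$, and then $w=w'$.
\end{proof}

\subsection{A convex model domain}
For $x=(s,t,v)\in E_0$ we call $r=r(x)=t/K$ the \emph{height} of $x$. Put
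\[
h(x)=\min\{1-|s|,\ t-K\tau,\ K-t,\ r-|v|\},\qquad U=\{x\in E_0:h(x)>0\}.
\]
The function $h$ is concave and $2$-Lipschitz. So $U$ is a convex domain of diameter at most $K$, and on $U$
\begin{equation}\label{eq:h}
h/2\le d_U\le h\le r\le1 .
\end{equation}
The set $Z=\{x\in U:h(x)\ge r(x)/5\}$ is convex. It contains $x_0=(0,K-\frac12,0)$, because $h(x_0)=\frac12$.

Given $x=(s,t,v)\in U$, choose $s^*\in(-1,1)$ and $t^*\in(K\tau,K)$ within $r/4$ of $s$ and $t$ respectively, and at distance at least $r/4$ from the ends of these intervals. Put $x^*=(s^*,t^*,0)$ and $r^*=r(x^*)$. Then
\[
|x-x^*|\le r,\qquad\tfrac78r\le r^*\le\tfrac98r,\qquad h(x^*)\ge r/4 ,
\]
and in particular $x^*\in Z$. By concavity and \eqref{eq:h}, the points $x(\theta)=(1-\theta)x+\theta x^*$ satisfy
\begin{equation}\label{eq:inward}
h(x(\theta))\ge\tfrac18\big(h(x)+\theta r\big),\qquad0\le\theta\le1 .
\end{equation}

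Bounded convex domains are known to be Gromov hyperbolic. The point of the next lemma is that the constant for $U$ is linear in $K$. The metrics $J_\psi$ in its proof are of the type used in \cite{BS,Ib}.

\begin{lem}\label{lem:model}
There is a metric $J$ on $U$ such that $(U,J/K)$ is $4$-Gromov hyperbolic and $J\lesssim k_U\lesssim J+K$.
\end{lem}

\begin{proof}
Write $\rho=|x-x'|$, and use primes for quantities evaluated at $x'$. For a positive $1$-Lipschitz function $\psi$ on $U$ put
\[
P_\psi(x,x')=\rho+\max\{\psi,\psi'\},\qquad J_\psi(x,x')=\log\frac{P_\psi(x,x')^2}{\psi\psi'} .
\]
Expanding the product shows that $\psi'P_\psi(x,x'')\le P_\psi(x,x')P_\psi(x',x'')$, so $J_\psi$ is a metric. Also
\begin{equation}\label{eq:J}
\log\Big(1+\frac\rho\psi\Big)+\log\Big(1+\frac\rho{\psi'}\Big)\le J_\psi(x,x')\le\frac{4\rho}{\min\{\psi,\psi'\}} .
\end{equation}
We use $\psi=t$ and $\psi=d=d_U$, and define $J=KJ_t+J_d$ and $Q=P_t^KP_d$. Then
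\begin{equation}\label{eq:JQ}
J(x,x')=2\log Q(x,x')-\log Q(x,x)-\log Q(x',x').
\end{equation}

\emph{Hyperbolicity.} If $|x-x'|\ge|x'-x''|$, then $P_\psi(x,x'')\le3P_\psi(x,x')$ for both choices of $\psi$. By symmetry, in all cases
\[
Q(x,x'')\le3^{K+1}\max\{Q(x,x'),Q(x',x'')\}.
\]
Take four points, and use subscripts for the pairs. If $Q_{13}$ is the least of $Q_{13},Q_{14},Q_{23},Q_{24}$, then $Q_{12}Q_{34}\le9^{K+1}Q_{23}Q_{14}$. The other cases are symmetric, so \eqref{eq:JQ} gives
\[
J_{12}+J_{34}\le\max\{J_{13}+J_{24},\,J_{14}+J_{23}\}+4(K+1)\log3 .
\]
Since $4(K+1)\log3\le8K$, this is the four point form of the $4$-hyperbolicity of $J/K$.

\emph{Lower bound for $k_U$.} We have $K/t=1/r\le1/d$, so \eqref{eq:J} gives $J\le8\rho/\min\{d,d'\}$. Summing over fine partitions of a curve yields $J\le8k_U$.

\emph{Upper bound for $k_U$.} By \eqref{eq:h} and \eqref{eq:inward},
\begin{equation}\label{eq:inwardk}
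k_U(x,x(\theta))\le16\log\big(1+\theta r/d(x)\big).
\end{equation}
Suppose first that $\rho\le\min\{r,r'\}$. The points $x(\rho/r)$ and $x'(\rho/r')$ are at most $3\rho$ apart, and $h\ge\rho/8$ on the segment between them. Their quasihyperbolic distance is thus at most $48$. By \eqref{eq:inwardk} and \eqref{eq:J}, $k_U(x,x')\le16J_d+48$.

Otherwise $r,r'\le2\rho$. Then $k_U(x,x^*)+k_U(x',x'^*)\le32J_d$ and $|x^*-x'^*|\le5\rho$. Put $z(\theta)=(1-\theta)x^*+\theta x_0$, and define $z'(\theta)$ in the same way from $x'^*$. These points lie in $Z$, where $d$ is at least a tenth of the height. The height of $z(\theta)$ is at least $(r^*+\theta)/3$, and $|x^*-x_0|\le K$. With $\theta_0=\rho/K\le1$ we get
\[
k_U(x^*,z(\theta_0))\le30K\log(1+\rho/t^*)\lesssim KJ_t(x,x'),
\]
and likewise for $x'$. The segment from $z(\theta_0)$ to $z'(\theta_0)$ lies in $Z$. It has length at most $5\rho$ and height at least $\theta_0/3$, so its quasihyperbolic length is at most $150K$. Adding these estimates completes the proof.
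\end{proof}

\subsection{The domains $D_+$ and $D_-$}
On $\overline U\cap\{t>0\}$ define
\[
f_\pm(s,t,v)=r^{\pm K}\big(1,\ G(s,r,v/r)\big)\in\R\times\HH\times W=E .
\]
Put $D_\pm=f_\pm(U)$ and $\lambda_\pm(x)=r^{\pm K-1}$. All quantities in $D_\pm$ refer to the given norm of $E$. We omit the sign when a statement holds for both.

\begin{prop}\label{prop:map}
The set $D$ is a proper subdomain of $E$, and $f:U\to D$ is a diffeomorphism. For $x\in U$ and $\dot x\in E_0$,
\begin{equation}\label{eq:similar}
|f'(x)\dot x|\asymp\lambda(x)|\dot x|\qquad\text{and}\qquad d_D(f(x))\asymp\lambda(x)d_U(x).
\end{equation}
Consequently $f$ changes quasihyperbolic lengths by at most an absolute factor, and $D$ is $A_1K$-Gromov hyperbolic for an absolute constant $A_1\ge2$.
\end{prop}

\begin{proof}
The first coordinate of $f(x)$ is positive and determines $r$. By Lemma \ref{lem:coil}(3), $f$ is injective on all of $\overline U\cap\{t>0\}$. With $\zeta=v/r$ and $\dot x=(\dot s,\dot t,\dot v)$, differentiation gives
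\[
f_\pm'(x)\dot x=\lambda_\pm(x)\big(\pm\dot t,\ \Gamma(\dot s,\dot v)+\dot t\,Y\big),\qquad
Y=\pm G+\tfrac1K\big(r\partial_rG-(\partial_\zeta G)\zeta\big).
\]
By Lemma \ref{lem:coil}(1), $|Y|\lesssim1$. By Lemma \ref{lem:coil}(2), $f'(x)$ is an isomorphism onto $E$ and satisfies the first estimate in \eqref{eq:similar}. The inverse function theorem shows that $D$ is open and that $f$ is a diffeomorphism.

If $|x'-x|\le r(x)$, then $|r(x')/r(x)-1|\le1/K$. Hence
\begin{equation}\label{eq:harnack}
r(x')>0\quad\text{and}\quad\lambda(x')\asymp\lambda(x)\qquad\text{whenever }|x'-x|\le r(x).
\end{equation}
By moving one coordinate of $x\in U$, we find $x'\in\partial U$ with $|x-x'|\le h(x)\le r(x)$. Then $f(x')$ is defined, and $f(x')\notin D$ by injectivity. Integrating along the segment from $x$ to $x'$ gives $d_D(f(x))\lesssim\lambda(x)d_U(x)$.

Conversely, follow a segment from $f(x)$ until it first meets $\partial D$, and lift this half-open segment by $f^{-1}$. Suppose the lift stayed in $\B(x,d_U(x)/2)$. By \eqref{eq:harnack} and the derivative estimate it would have finite length, so it would converge to a point of $U$. The end point of the segment would then lie in $D$, which is impossible. So the lift leaves this ball, and the segment has length $\gtrsim\lambda(x)d_U(x)$. This proves \eqref{eq:similar}, and with it the statement on quasihyperbolic lengths.

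Finally, by Lemma \ref{lem:model}, the map $f^{-1}:(D,k_D/K)\to(U,J/K)$ satisfies the hypotheses of Lemma \ref{lem:qi} with absolute constants. So $k_D/K$ is Gromov hyperbolic with an absolute constant.
\end{proof}

\begin{lem}\label{lem:john}
The domain $D_+$ is bounded and $c_*$-John for an absolute constant $c_*$.
\end{lem}

\begin{proof}
It is bounded because $r\le1$ and $|G|\lesssim1$. Given $x\in U$, let $\beta$ be the image under $f_+$ of the segment from $x$ to $x^*$ followed by the segment from $x^*$ to $x_0$. We show that $\ell(\beta[f_+(x),z])\lesssim d_{D_+}(z)$ for all $z\in\beta$. Two such curves, joined at $f_+(x_0)$, then form a cone curve.

On the first segment, the length of the image up to $x(\theta)$ is $\lesssim\lambda_+(x)\theta r$. By \eqref{eq:inward}, \eqref{eq:similar} and \eqref{eq:harnack}, this is $\lesssim d_{D_+}(f_+(x(\theta)))$. The whole image of the first segment has length $\lesssim(r^*)^K$.

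The second segment lies in $Z$. So $d_{D_+}\gtrsim\bar r^K$ at the image of any of its points of height $\bar r$. Suppose $t^*\le K-1$. Then $t$ increases along the segment, and the length element is at most $2\,dt=2K\,dr$. The length of $\beta$ up to height $\bar r\ge r^*$ is therefore
\[
\lesssim(r^*)^K+\int_{r^*}^{\bar r}Kr^{K-1}\,dr=\bar r^K .
\]
If $t^*>K-1$, the segment has length at most $1$ and $r^K\asymp1$ on it, so the estimate holds again.
\end{proof}

\subsection{Proofs of the main results}
Let $0<\eta\le\frac14$ with $\eta\ge2\tau$. Consider the points
\[
x_1=(-\tfrac12,K\eta,0),\qquad x_2=(\tfrac12,K\eta,0).
\]
The segment between them has length $1$, and $h=r=\eta$ on it. Let $\alpha_\pm$ be its image under $f_\pm$. Proposition \ref{prop:map} and Lemma \ref{lem:model} give
\begin{equation}\label{eq:pair}
\ell(\alpha_+)\lesssim\eta^{K-1},\qquad d_{D_+}(f_+(x_i))\asymp\eta^K,\qquad k_{D}(f(x_1),f(x_2))\lesssim K\log\frac1\eta .
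\end{equation}

\begin{lem}\label{lem:final}
Let $\gamma$ be a rectifiable curve in $D$ from $f(x_1)$ to $f(x_2)$.
\begin{enumerate}
\item If $D=D_+$ and $\gamma$ is $b$-inner uniform, then $b\gtrsim\eta^{-1/7}$.
\item Suppose that $\gamma$ is a $c_0$-quasigeodesic and $\eta\le(A_2c_0K)^{-8}$, where $A_2$ is a large absolute constant. If $D=D_+$, then $\ell(\gamma)\gtrsim\eta^{-K/4}\ell(\alpha_+)$. If $D=D_-$, then some $z\in\gamma$ satisfies $\sigma_D(z,\alpha_-)\gtrsim\eta^{-K/4}d_D(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the maximal height on $f^{-1}(\gamma)$. This curve has length at least $1$, and $d_U\le R$ on it. So
\begin{equation}\label{eq:climb}
\ell_k(\gamma)\gtrsim1/R .
\end{equation}
If $D=D_+$, looking at the first coordinate also gives
\begin{equation}\label{eq:first}
\ell(\gamma)\gtrsim R^K-\eta^K .
\end{equation}

(1) By \eqref{eq:pair}, $\ell(\gamma)\lesssim b\eta^{K-1}$. Then \eqref{eq:first} gives $R^K\le Ab\eta^{K-1}$, and since $K\ge2$ we get $R\lesssim(b\eta)^{1/2}$. On $\gamma$ we have $d_D\lesssim b\eta^{K-1}$. Applying Lemma \ref{lem:carrot} to both halves of $\gamma$, we find
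\[
\ell_k(\gamma)\le6b\log(Ab^2/\eta)\lesssim b\,(b/\eta)^{1/4}.
\]
By \eqref{eq:climb}, $(b\eta)^{-1/2}\lesssim b^{5/4}\eta^{-1/4}$, which is the assertion.

(2) By \eqref{eq:climb} and \eqref{eq:pair}, $1/R\lesssim c_0K\log(1/\eta)\le8c_0K\eta^{-1/8}$. If $A_2$ is large enough, this gives $R\ge\eta^{1/4}\ge2\eta$. For $D_+$, estimates \eqref{eq:first} and \eqref{eq:pair} yield
\[
\ell(\gamma)/\ell(\alpha_+)\gtrsim\eta^{K/4}\eta^{1-K}\ge\eta^{-K/4}.
\]
For $D_-$, let $z\in\gamma$ be the image of a point of height $R$. Then $d_D(z)\lesssim R^{-K}$ by \eqref{eq:similar}. The first coordinate equals $R^{-K}$ at $z$ and $\eta^{-K}$ on $\alpha_-$. Hence
\[
\sigma_D(z,\alpha_-)\gtrsim\eta^{-K}\gtrsim(R/\eta)^Kd_D(z)\ge\eta^{-K/4}d_D(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\delta_*=2A_1$, $K=\delta/A_1$ and $\eta=2\tau=2^{1-n/8}$. If $n\ge A\log(c_0\delta)$ with $A$ large, then $n\ge880$ and $\eta\le(A_2c_0K)^{-8}$. Both domains are bounded, since $\tau>0$. They are $\delta$-Gromov hyperbolic by Proposition \ref{prop:map}, and $D_+$ is $c_*$-John by Lemma \ref{lem:john}. Lemma \ref{lem:final} gives the three lower bounds. Its implicit constants are absorbed in the exponentials because $n$ is large.
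\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Take $K=2$ and recall that $\tau=0$. The domains $D_\pm$ do not depend on $\eta$, so we may let $\eta\to0$ in Lemma \ref{lem:final}. Together with Proposition \ref{prop:map} and Lemma \ref{lem:john}, this proves the hyperbolicity and parts (2) and (3).

For (1), note that $U$ is convex and $\B(x_0,\frac14)\subset U\subset\B(x_0,3)$. Identify $E_0$ with $E$, and let $\mu$ be the Minkowski functional of $U-x_0$. Then $\mu$ is Lipschitz and comparable to the norm of $E$, with absolute constants. The radial map $x\mapsto x_0+|x|\,x/\mu(x)$, with $0\mapsto x_0$, is therefore a bi-Lipschitz homeomorphism of $E$ with an absolute constant. It maps the unit ball onto $U$, so it is also bi-Lipschitz in the quasihyperbolic metrics of these two domains. Compose it with $f_\pm$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:sharp} and \ref{cor:char}]
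Corollary \ref{cor:sharp} follows from Theorems \ref{thm:upper} and \ref{thm:lower}. The dimensions $n<A\log(c_0\delta)$ are covered by enlarging $C$, since $b,b'\ge1$. Corollary \ref{cor:char} follows from Theorems \ref{thm:upper}(3) and \ref{thm:infinite}(2).
\end{proof}

\begin{rem}
A cone curve satisfies ball separation, because every competing curve contains its end points. By Lemma \ref{lem:cone}, the domains $D_+$ with $K=2$ therefore satisfy ball separation with a constant independent of $E$. So in the implication from ball separation to the Gehring--Hayman inequality for doubling spaces \cite{GHW3}, the dependence on the doubling constant cannot be removed.
\end{rem}

\begin{rem}
We indicate one step at which the argument of \cite{GHLW} is incomplete; nothing above depends on this. In the notation of that paper, Claim IV in the proof of Lemma 4.15 uses Lemma 4.14(3). That lemma requires a certain distance to be smaller than $\rho_2-\rho_1$. The bound available is $\frac34(\rho_1+\rho_2)+136A_0$, which suffices only if $\rho_2>7\rho_1$. However, the pairs $(\rho_1,\rho_2)$ in the final iteration converge to a pair with $\rho_2=7\rho_1-544A_0$. The step is thus not justified for arbitrarily many iterations, which the concluding contradiction requires.
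\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} V. Allu and A. Pandey, \emph{Neargeodesics in Gromov hyperbolic John domains in Banach spaces}, arXiv:2301.13147.

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BB} Z. M. Balogh and S. M. Buckley, \emph{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. \textbf{153} (2003), 261--301.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem{GHLW} C.-Y. Guo, M. Huang, Y. Li and X. Wang, \emph{Dimension-free inner uniform estimates for quasigeodesics}, arXiv preprint, August 2025.

\bibitem{GHW1} C.-Y. Guo, M. Huang and X. Wang, \emph{The dimension-free Gehring--Hayman inequality for quasigeodesics}, arXiv:2502.02930.

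\bibitem{GHW3} C.-Y. Guo, M. Huang and X. Wang, \emph{Gromov hyperbolicity III: An improved geometric characterization and its applications}, arXiv:2509.10403.

\bibitem{HR} J. Heinonen and S. Rohde, \emph{The Gehring--Hayman inequality for quasihyperbolic geodesics}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 393--405.

\bibitem{Ib} Z. Ibragimov, \emph{Hyperbolizing metric spaces}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4401--4407.

\bibitem{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, \emph{Gromov hyperbolicity and quasihyperbolic geodesics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 975--990.

\bibitem{Vfree} J. V\"ais\"al\"a, \emph{Free quasiconformality in Banach spaces II}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{16} (1991), 255--310.

\bibitem{Vtubes} J. V\"ais\"al\"a, \emph{Broken tubes in Hilbert spaces}, Analysis \textbf{24} (2004), 227--238.

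\bibitem{Vgromov} J. V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. \textbf{23} (2005), 187--231.

\bibitem{Vhyp} J. V\"ais\"al\"a, \emph{Hyperbolic and uniform domains in Banach spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 261--302.

\bibitem{ZLR} Q. Zhou, Y. Li and A. Rasila, \emph{Gromov hyperbolicity, John spaces, and quasihyperbolic geodesics}, J. Geom. Anal. \textbf{32} (2022); arXiv:1912.10439.

\end{thebibliography}

\end{document}
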